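\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\bk}{\bar\kappa}
\newcommand{\bd}{\bar\delta}
\DeclareMathOperator{\avg}{avg}

\title{Momentum Accelerates Adam on Non-Smooth Non-Convex Problems:\\ Tight Sample Complexity under Weak Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adam is almost always run with momentum, yet the standard worst-case bounds for adaptive methods do not improve when momentum is added. We show that on non-smooth problems momentum changes the exponent of the sample complexity. We consider unmodified Adam on weakly convex functions and measure stationarity by the gradient of the Moreau envelope. With any fixed momentum parameter, including none, the complexity is $\tilde\Theta(\kappa\epsilon^{-4})$. Here $\kappa$ is the ratio of the gradient scale to Adam's stabilizer, capped at order $\epsilon^{-2}$. With a momentum parameter within order $\epsilon^2$ of one, the complexity drops to $\Theta(\sqrt\kappa\,\epsilon^{-4})$, and no choice of constant hyperparameters does better. For a small stabilizer, the two complexities are $\epsilon^{-6}$ and $\epsilon^{-5}$. The upper bounds rest on a Lyapunov function that evaluates a Moreau envelope at an extrapolated point. The lower bounds are explicit high-dimensional instances on which every iterate is non-stationary with probability one.
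\end{abstract}

\section{Introduction}

This paper concerns the problem
\[
\min_{x\in\R^n} f(x),
\]
where $f$ is accessible only through unbiased stochastic subgradients. The objective need not be smooth or convex. We ask only that it be \emph{$\rho$-weakly convex}, that is, that $f+\frac\rho2\nm{\cdot}^2$ be convex. Every composition of a Lipschitz convex function with a map that has a Lipschitz Jacobian is of this type. Robust phase retrieval and robust matrix recovery are typical examples \cite{DD19}.

Among the most used methods for stochastic problems is Adam \cite{KB15}. Given stochastic subgradients $g_k$ at $x_k$, it computes, coordinate by coordinate,
\begin{equation}\label{eq:adam}
z_k=\frac1{b_k}\sum_{s=1}^k(1-\beta)^{k-s}g_s,\qquad
v_k=\frac1{d_k}\sum_{s=1}^k(1-\eta)^{k-s}g_s^2,\qquad
x_{k+1}=x_k-\alpha_k\frac{z_k}{\sqrt{v_k}+\delta}.
\end{equation}
The factors $b_k=\sum_{j<k}(1-\beta)^j$ and $d_k=\sum_{j<k}(1-\eta)^j$ are the bias corrections, and $\delta>0$ is the stabilizer. Adam's two usual parameters are $1-\beta$ and $1-\eta$, so a \emph{small} $\beta$ means \emph{heavy} momentum. The choice $\beta=1$ gives RMSProp \cite{TH12} with bias correction. Taking also $\eta=0$ and $\alpha_k\propto k^{-1/2}$ gives an averaged form of diagonal AdaGrad \cite{DHS11}.

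On weakly convex functions, the stochastic subgradient method finds an $\epsilon$-stationary point with $O(\epsilon^{-4})$ samples, with or without momentum \cite{DD19,MJ20}. For adaptive methods, two questions have stayed open. The first is the complexity of \eqref{eq:adam} itself. The available result \cite{AMC21} is for the AMSGrad variant, and it deteriorates polynomially in $1/\delta$, although $\delta$ is tiny in practice. The second is whether momentum helps at all. The bound of \cite{AMC21} is best when momentum is switched off, and the same holds for the standard bound on smooth problems \cite{DBBU22}.

\subsection{Related work}

\noindent\textbf{Weakly convex minimization}\quad
Davis and Drusvyatskiy \cite{DD19} proved the $O(\epsilon^{-4})$ bound by using the Moreau envelope as a potential. Mai and Johansson \cite{MJ20} extended it to the stochastic heavy ball method. They evaluate the envelope at a point extrapolated along the momentum, and they control the extrapolation by an energy inequality in which the new subgradient is tested against the previous iterate. Our upper bounds are built on this idea.

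The closest work is that of Alacaoglu, Malitsky and Cevher \cite{AMC21}. They use an envelope with a variable metric to prove an $\tilde O(\epsilon^{-4})$ bound for AMSGrad, and they allow constraints. Their proof needs the second-moment estimate to be monotone and bounded away from zero. They point out that diagonal AdaGrad is not covered. They also point out that the technique giving a logarithmic dependence on $1/\delta$ for smooth functions does not seem to apply. \medskip

\noindent\textbf{Adam on non-convex functions}\quad
Adam can fail to converge when $\eta$ is fixed \cite{RKK18}. For smooth functions and suitably small $\eta$, it attains the complexity $\epsilon^{-4}$, up to logarithms, with any fixed momentum \cite{DBBU22,WFZ23}. This is the optimal order under bounded variance \cite{ACD23}, which leaves no room for momentum to improve the exponent. For non-smooth functions, asymptotic convergence is studied in \cite{XHLT24}. Rates have been obtained through the online-to-non-convex conversion \cite{CMO23}, for clipped or damped variants \cite{AC24,XZZZ26} and for Adam with a randomly scaled learning rate \cite{Liu26}. Those results concern Goldstein-type stationarity and a modified or randomized update. Lower bounds for specific adaptive methods on smooth problems appear in \cite{JMM24,CL25,KF26}. Momentum is known to remove the need for large batches in normalized gradient descent \cite{CM20}.

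\subsection{Contributions}

Suppose that the entries of the stochastic subgradients are bounded by $G$ and that $f(x_1)-\inf f\le\Delta$. Put $L=G\sqrt n$ and
\begin{equation}\label{eq:params}
\theta=\frac{\epsilon^2}{L^2},\qquad
K_\epsilon=\frac{\rho\Delta L^2}{\epsilon^4},\qquad
\kappa=\min\Big\{\frac G\delta,\ \frac1\theta\Big\}.
\end{equation}
Here $K_\epsilon$ is the complexity of the plain subgradient method, and $\kappa$ acts as the condition number of Adam's preconditioner. We prove the following.
\begin{itemize}
\item With heavy momentum, $\beta=\eta\asymp\theta$, Adam needs $O(\sqrt\kappa\,K_\epsilon)$ samples (Theorem~\ref{thm:heavy}). Apart from $\kappa$, the stabilizer enters only through an additive term $\theta^{-1}\ln(2G/\delta)$.
\item With any lighter momentum, it needs $\tilde O(\kappa K_\epsilon)$ samples (Theorem~\ref{thm:light}).
\item If $\beta$ exceeds a constant multiple of $\theta$, then $\Omega(\kappa K_\epsilon)$ samples are necessary. This holds for every $\eta$ and every nonincreasing stepsize schedule (Theorem~\ref{thm:lblight}).
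\item For every $\beta$, every $\eta$ and every constant stepsize, $\Omega(\sqrt\kappa\,K_\epsilon)$ samples are necessary (Theorem~\ref{thm:lball}).
\end{itemize}
Momentum therefore replaces $\kappa$ by $\sqrt\kappa$, and it does so only when $\beta$ is of order $\theta$ or smaller. When $\delta\le\theta G$, the complexity falls from $\epsilon^{-6}$ to $\epsilon^{-5}$. To our knowledge, these are the first complexity bounds for unmodified Adam that use the Moreau envelope on this class, and the first tight polynomial separation between Adam and RMSProp. They also show that the polynomial dependence on $1/\delta$ noted in \cite{AMC21} is a property of such methods and cannot be removed by a better proof.

\section{Background}

We write $\nm{\cdot}$ for the Euclidean norm. Products, quotients and maxima of vectors are taken entrywise. For a positive vector $M$, we put $\nm{w}_M^2=\sum_iM_iw_i^2$. The letters $c,C$ denote positive universal constants, and $a\lesssim b$ means $a\le Cb$. For a horizon $K$ and random variables $Y_k$, we abbreviate
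\[
\avg Y_k=\frac1K\sum_{k=1}^K\E Y_k .
\]
The $\sigma$-field generated by $g_1,\dots,g_k$ is $\cF_k$.

Let $\partial f$ be the Fr\'echet subdifferential. Throughout, $\lambda=1/(2\rho)$, and the Moreau envelope is
\[
f_\lambda(x)=\min_y\Big\{f(y)+\frac1{2\lambda}\nm{y-x}^2\Big\}.
\]
We use the following standard facts; see \cite{DD19,MJ20}.

\begin{lemma}\label{lem:basic}
Let $f:\R^n\to\R$ be $\rho$-weakly convex, and let $g\in\partial f(x)$ and $p\in\partial f(y)$.
\begin{enumerate}
\item $f(y)\ge f(x)+\ip g{y-x}-\frac\rho2\nm{y-x}^2$. Hence $\ip{g-p}{x-y}\ge-\rho\nm{x-y}^2$.
\item $\nabla f_\lambda$ is $2\rho$-Lipschitz, and $\nabla f_\lambda(y+\lambda p)=p$.
\item The point $\hat x=x-\lambda\nabla f_\lambda(x)$ satisfies $\nabla f_\lambda(x)\in\partial f(\hat x)$.
\end{enumerate}
\end{lemma}

By the last item, a small $\nm{\nabla f_\lambda(x)}$ places $x$ near a point that has a small subgradient. We call $x$ \emph{$\epsilon$-stationary} if $\nm{\nabla f_\lambda(x)}\le\epsilon$.

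\section{Algorithm and convergence analysis}

\begin{assumption}\label{as:main}
The function $f:\R^n\to\R$ is $\rho$-weakly convex, and $f(x_1)-\inf f\le\Delta$. The algorithm observes $g_k=g(x_k,S_k)$, where the samples $S_k$ are i.i.d.\ and, for every $x$,
\begin{description}
\item[(A1)] $\E\,g(x,S)\in\partial f(x)$;
\item[(A2)] $\nm{g(x,S)}_\infty\le G$ almost surely.
\end{description}
\end{assumption}

These are the oracle conditions of \cite{AMC21}. They imply that $f$ is $G$-Lipschitz for the $\ell_1$ norm, so every subgradient of $f$ lies in $[-G,G]^n$. In the whole paper we assume
\[
0<\delta\le G,\qquad \epsilon\le L/2,\qquad \rho\Delta\ge L^2 .
\]
The last condition can always be met by enlarging $\Delta$. It follows that $\kappa\ge1$ and $K_\epsilon\ge\theta^{-2}$.

\medskip\noindent\textbf{Algorithm}\quad
In this section we run \eqref{eq:adam} with a constant stepsize $\alpha$. The analysis uses the quantities
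\[
H_k=\sqrt{v_k}+\delta,\qquad u_k=\frac{z_k}{H_k},\qquad m_k=\beta b_kz_k,\qquad \cE_k=\ip{z_k}{u_k},
\]
with $m_0=0$ and $\cE_0=0$. Thus $x_{k+1}=x_k-\alpha u_k$ and $m_k=(1-\beta)m_{k-1}+\beta g_k$. Since $\delta\le H_k\le2G$ and $\beta b_k\le1$,
\begin{equation}\label{eq:simple}
\nm{m_k}^2\le2G\,\cE_k,\qquad \nm{u_k}^2\le\cE_k/\delta,\qquad \ip{m_k}{u_k}\le\cE_k .
\end{equation}
Moreover,
\begin{equation}\label{eq:bk}
k/b_k\le1+\beta k,\qquad\text{and}\qquad u_{k,i}^2\le d_k/b_k\ \text{ if }\eta\le\beta .
\end{equation}
The first bound follows from $(1-\beta)^k\le1/(1+\beta k)$, and the second from Jensen's inequality.

The Lyapunov function has two parts. The first is $f(x_k)+\frac\alpha2b_k\cE_k$, in which $\cE_k$ plays the role of a kinetic energy. A sudden increase of $H_k$ lowers this energy, and $H_k$ can only decrease slowly. For this reason the preconditioner does not have to be monotone. The same mechanism appears in scale-free online learning \cite{OP18,AC24}.

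\begin{lemma}\label{lem:energy}
Let Assumption~\ref{as:main} hold and let $\eta\le\min\{\beta,1/2\}$. Put
\[
R=\max_{k\le K+1}d_k/b_k,\qquad X=1+\ln(2G/\delta)+\ln d_{K+1}+2\eta K .
\]
Then
\[
\avg\cE_k\le\frac{24\Delta}{\alpha K}+12\rho\alpha\,\avg\nm{u_k}^2+\frac{336\,nGRX}{K}.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:energy}.
\end{proof}

A small energy does not by itself give stationarity, so we need a second part. Assume $\beta\ge\theta$ and put $\gamma=\theta(1-\beta)/\beta\le1$. Let $M_k$, $k\ge0$, be bounded $\cF_k$-measurable vectors with entries at least $2\rho$. Define
\begin{equation}\label{eq:V}
V_k=\min_y\Big\{f(y)+\tfrac12\nm{y-x_k}^2_{M_{k-1}}+\gamma\ip{m_{k-1}}{y-x_k}\Big\}.
\end{equation}
The objective in \eqref{eq:V} is strongly convex. Let $\hat x_k$ be its minimizer and put $w_k=x_k-\hat x_k$.

Up to the term $-\frac{\gamma^2}2\nm{m_{k-1}}^2_{1/M_{k-1}}$, the value $V_k$ is the Moreau envelope in the metric $M_{k-1}$ at the extrapolated point $x_k-\gamma m_{k-1}/M_{k-1}$. For $M_k=\frac\theta\alpha\beta b_kH_k$, this point is $x_k+\frac{1-\beta}\beta(x_k-x_{k-1})$, the one introduced in \cite{MJ20}. We allow the metric to differ from the preconditioner, and we pay for the difference.

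\begin{lemma}\label{lem:env}
Let Assumption~\ref{as:main} hold and let $\beta\ge\theta$. Put
\[
e_k=\alpha M_ku_k-\theta m_k,\qquad \Gamma_k=\sum_i\big(1/M_{k-1,i}-1/M_{k,i}\big)_+ .
\]
Then
\begin{align}\label{eq:env}
\frac\theta8\avg\nm{w_k}^2_{M_{k-1}}\le\frac{2\Delta}K+\avg\Big[&\theta\gamma^2\nm{m_{k-1}}^2_{1/M_{k-1}}+\frac2\theta\nm{e_k}^2_{1/M_k}\nonumber\\
&+\frac{\alpha^2}2\nm{u_k}^2_{M_k}+\gamma\alpha\cE_k+4G^2\Gamma_k\Big].
\end{align}
Furthermore, for every $k$,
\begin{equation}\label{eq:convert}
\nm{\nabla f_\lambda(x_k)}\le3\nm{M_{k-1}w_k}+2\gamma\nm{m_{k-1}} .
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:env}.
\end{proof}

With heavy momentum the energy is small enough that a constant metric can be used.

\begin{theorem}\label{thm:heavy}
Let Assumption~\ref{as:main} hold. Run \eqref{eq:adam} with
\[
\beta=\eta=\theta,\qquad \alpha=\frac{\theta G}{\rho\sqrt\kappa},\qquad
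K\ge\max\big\{\sqrt\kappa\,K_\epsilon,\ \theta^{-1}\ln(2G/\delta)\big\}.
\]
If $k^*$ is uniform on $\{1,\dots,K\}$, then $\E\nm{\nabla f_\lambda(x_{k^*})}^2\le C\epsilon^2$.
\end{theorem}
\begin{proof}
Since $\eta=\beta$, we have $R=1$, and $\nm{u_k}^2\le n$ by \eqref{eq:bk}. Since $\theta K\ge1/\theta$ and $d_{K+1}\le1/\theta$, we have $X\le5\theta K$. The choice of $\alpha$ and $K$ gives $\Delta/(\alpha K)\le\theta nG$ and $\rho\alpha\le\theta G$. Lemma~\ref{lem:energy} and \eqref{eq:simple} therefore yield
\begin{equation}\label{eq:heavyavg}
\avg\cE_k\lesssim\theta nG,\qquad \avg\nm{m_k}^2\lesssim\theta L^2,\qquad
\avg\nm{u_k}^2\lesssim n\min\{1,\theta G/\delta\}=n\theta\kappa .
\end{equation}

Now apply Lemma~\ref{lem:env} with all entries of $M_k$ equal to $2\rho$. Then $\Gamma_k=0$ and $\nm{e_k}^2\le8\rho^2\alpha^2\nm{u_k}^2+2\theta^2\nm{m_k}^2$. Multiplying \eqref{eq:env} by $2\rho/\theta$ and using $\rho\alpha/\theta=G/\sqrt\kappa$, we get
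\begin{equation}\label{eq:heavyfinal}
\avg\nm{2\rho w_k}^2\lesssim\frac{\rho\Delta}{\theta K}+\avg\nm{m_k}^2+\frac{G^2}\kappa\avg\nm{u_k}^2+G\avg\cE_k .
\end{equation}
The first term is at most $\epsilon^2$ because $K\ge K_\epsilon$. By \eqref{eq:heavyavg}, each of the others is at most $C\theta L^2=C\epsilon^2$. The claim follows from \eqref{eq:convert}.
\end{proof}

We add three comments.

i) Applying the theorem with $\epsilon/\sqrt C$ in place of $\epsilon$ gives accuracy $\epsilon$ and changes $\kappa$ by at most a constant factor. The term $\theta^{-1}\ln(2G/\delta)$ matters only if $\delta/G$ is exponentially small in $1/\theta$.

ii) The square root can be read off \eqref{eq:heavyfinal}. The stepsize enters through $(\rho\alpha/\theta)^2\avg\nm{u_k}^2$, and $\avg\nm{u_k}^2$ is proportional to $\kappa$. It is therefore enough to reduce $\alpha$ by the factor $\sqrt\kappa$.

iii) If $\delta$ is of order $G$, then $\kappa$ is of order one and we recover the complexity $K_\epsilon$. In that case the preconditioner is within a constant factor of a multiple of the identity. The adaptive regime is $\delta\ll G$.

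\medskip
With lighter momentum the energy is larger, and the metric has to follow the preconditioner. We let it do so down to the level $2\rho$.

\begin{theorem}\label{thm:light}
Let Assumption~\ref{as:main} hold. Run \eqref{eq:adam} with any $\beta\in[\theta,1]$ and
\[
K\ge\kappa K_\epsilon,\qquad \eta\le\frac1{2K},\qquad \alpha=\frac{\theta G}{4\rho\kappa}.
\]
If $k^*$ is uniform on $\{1,\dots,K\}$, then $\E\nm{\nabla f_\lambda(x_{k^*})}^2\le C\epsilon^2\ln(2KG/\delta)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:light}.
\end{proof}

Shrinking $\epsilon$ by a logarithmic factor only weakens the condition on $\beta$. The complexity is thus $\tilde O(\kappa K_\epsilon)$, where the tilde hides powers of $\ln(2K_\epsilon G/\delta)$.

\section{Matching lower bounds}

We now show that the gap between Theorems~\ref{thm:heavy} and~\ref{thm:light} is real. The parameters $n,G,\rho,\Delta,\epsilon$ are fixed first. The hyperparameters may depend on all of them, and the instance is chosen last. As is usual for oracle lower bounds, the dimension is taken to exceed the number of iterations. This is possible for any given $L$, with $G=L/\sqrt n$.

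\begin{theorem}\label{thm:lblight}
There are universal constants $c,C>0$ with the following property. Let $\epsilon\le cL$, $n\ge C\kappa K_\epsilon$ and $\beta\ge C\theta$. For every $\eta\in[0,1]$ and every positive nonincreasing sequence $(\alpha_k)$, there are a function and an oracle satisfying Assumption~\ref{as:main} such that, with probability one,
\[
\nm{\nabla f_\lambda(x_k)}>\epsilon\qquad\text{for all }k\le c\,\kappa K_\epsilon .
\]
\end{theorem}
\begin{proof}
The details are in Appendices~\ref{app:inst} and~\ref{app:lblight}. The construction is as follows.

The function has slope of order $\epsilon$ in one direction, which makes every iterate non-stationary. Noise slows Adam down in that direction. A second group of coordinates, the \emph{clock}, has a very small gradient, and Adam's normalization moves it quickly. In a third group, each subgradient is negatively correlated with the one seen about $1/\beta$ steps earlier. This correlation lets $f$ rise over short time spans, and weak convexity along the clock lets it rise over long ones. Together they cancel the descent whenever the stepsize is larger than a constant multiple of the one in Theorem~\ref{thm:light}. Smaller stepsizes make too little progress.
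\end{proof}

With heavy momentum, the rise over short spans is too slow to cancel the descent. A different obstruction then appears. The gradient can rotate with the clock so fast that the momentum averages it out.

\begin{theorem}\label{thm:lball}
There are universal constants $c,C>0$ with the following property. Let $\epsilon\le cL$ and $n\ge C\kappa K_\epsilon$. For every $\beta\in(0,1]$, every $\eta\in[0,1]$ and every constant stepsize $\alpha>0$, there are a function and an oracle satisfying Assumption~\ref{as:main} such that, with probability one,
\[
\nm{\nabla f_\lambda(x_k)}>\epsilon\qquad\text{for all }k\le c\sqrt\kappa\,K_\epsilon .
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lball}.
\end{proof}

Two comments apply to both theorems.

i) The bounds hold for every iterate, so no rule for selecting an iterate can avoid them.

ii) In the coordinates that matter, $|g_{k,i}|$ does not depend on $k$. We use only that $v_{k,i}=g_{k,i}^2$ in this situation. The bounds therefore also cover bias-corrected AMSGrad and any other weighted average of past squared subgradients.

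\section{Conclusion}

We determined the sample complexity of Adam on weakly convex functions. It is $\tilde\Theta(\kappa\epsilon^{-4})$ for every fixed momentum parameter and $\Theta(\sqrt\kappa\,\epsilon^{-4})$ for the best one. Momentum, which does not improve the order $\epsilon^{-4}$ of the plain subgradient method, thus gives a polynomial speed-up once the stepsizes are adaptive. Our results concern unconstrained problems with bounded stochastic subgradients. The lower bounds use high dimension, and Theorem~\ref{thm:lball} is proved for constant stepsizes only. We have not determined the exponents in a fixed dimension.

\appendix

\section{Proof of Lemma~\ref{lem:energy}}\label{app:energy}

We first work in one coordinate and drop its index. Let $k\ge2$. Since $b_k-1=(1-\beta)b_{k-1}$ and $d_k-1=(1-\eta)d_{k-1}$,
\[
b_kz_k=(b_k-1)z_{k-1}+g_k,\qquad d_kv_k=(d_k-1)v_{k-1}+g_k^2 .
\]
In particular, $H_k\ge\sqrt{1-1/d_k}\,H_{k-1}$. Define
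\[
T_k=\frac{z_k^2}{H_k},\qquad r_k=\Big(1-\frac1{b_k}\Big)\frac{H_{k-1}}{H_k},\qquad
a_k=\Big(1-\frac1{d_k}\Big)\frac{H_{k-1}}{H_k},\qquad \chi_k=1-a_k .
\]
We have $0<a_k\le1$. As $d_k\ge b_k$, we also have $0\le r_k\le\sqrt{1-1/b_k}\le1-1/(2b_k)$. Expanding the square gives
\begin{equation}\label{eq:expand}
b_kT_k=(b_k-1)r_kT_{k-1}+2r_ku_{k-1}g_k+\frac{g_k^2}{b_kH_k}.
\end{equation}
We bound the three terms in turn.

For the first term,
\[
(b_k-1)r_k\le b_{k-1}-\beta b_{k-1}-\frac{b_k-1}{2b_k}\le b_{k-1}-\frac16 .
\]
Indeed, $\beta b_{k-1}\ge1/2$ if $\beta\ge1/2$, and $b_k\ge3/2$ otherwise.

For the second term, note that $r_k\ge(1-1/b_k)a_k$, so $0\le1-r_k\le\chi_k+a_k/b_k$. Also $a_k\le\min\{1,H_{k-1}/H_k\}\le\sqrt{H_{k-1}/H_k}$. With $|u_{k-1}|\le\sqrt R\le R$ and Young's inequality, this gives
\begin{align*}
2r_ku_{k-1}g_k&\le2u_{k-1}g_k+2GR\chi_k+\frac2{b_k}\sqrt{T_{k-1}}\,\frac{|g_k|}{\sqrt{H_k}}\\
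&\le2u_{k-1}g_k+2GR\chi_k+\frac{T_{k-1}}{12}+\frac{12g_k^2}{b_kH_k}.
\end{align*}

For the third term, put $\tilde v=(1-1/d_k)v_{k-1}$. Then $\sqrt{\tilde v}+\delta\ge a_kH_k$, and hence
\[
g_k^2/d_k=v_k-\tilde v\le2G\big(\sqrt{v_k}-\sqrt{\tilde v}\big)\le2GH_k\chi_k .
\]
Thus $g_k^2/(b_kH_k)\le2GR\chi_k$.

Substituting these bounds into \eqref{eq:expand} and summing over the coordinates, we obtain
\begin{equation}\label{eq:kin}
b_k\cE_k\le\Big(b_{k-1}-\frac1{12}\Big)\cE_{k-1}+2\ip{u_{k-1}}{g_k}+28GR\sum_i\chi_{k,i}.
\end{equation}

Next we test the new subgradient against the previous iterate. We have $\alpha u_{k-1}=x_{k-1}-x_k$, so (A1) and Lemma~\ref{lem:basic} give
\[
\alpha\,\E\big[\ip{u_{k-1}}{g_k}\mid\cF_{k-1}\big]\le f(x_{k-1})-f(x_k)+\frac{\rho\alpha^2}2\nm{u_{k-1}}^2 .
\]
Let $W_k=f(x_k)+\frac\alpha2b_k\cE_k$. Combining the last inequality with \eqref{eq:kin} yields
\begin{equation}\label{eq:W}
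\E W_k\le\E W_{k-1}-\frac\alpha{24}\E\cE_{k-1}+\frac{\rho\alpha^2}2\E\nm{u_{k-1}}^2+14\alpha GR\,\E\sum_i\chi_{k,i}.
\end{equation}

In each coordinate, $\chi_k\le-\ln a_k$ and $1-1/d_k=(1-\eta)d_{k-1}/d_k$. Since $\eta\le1/2$,
\[
\sum_{k=2}^{K+1}\chi_k\le\ln\frac{H_{K+1}}{H_1}+\ln d_{K+1}+K\ln\frac1{1-\eta}\le X-1 .
\]
Finally, $W_1\le f(x_1)+\alpha nG/2$ and $W_{K+1}\ge\inf f$. Summing \eqref{eq:W} over $k=2,\dots,K+1$ and multiplying by $24/(\alpha K)$ proves the lemma. \qed

\section{Proof of Lemma~\ref{lem:env}}\label{app:env}

Fix $k$, and write $w=w_k$ and $M=M_{k-1}$. Both are $\cF_{k-1}$-measurable. The optimality condition in \eqref{eq:V} reads
\[
p:=Mw-\gamma m_{k-1}\in\partial f(\hat x_k).
\]
In particular, $\nm{Mw}_\infty\le2G$. By Lemma~\ref{lem:basic}, $\nabla f_\lambda(\hat x_k+\lambda p)=p$, and so
\[
\nm{\nabla f_\lambda(x_k)}\le\nm p+2\rho\nm{w-\lambda p}\le2\nm p+\nm{Mw}.
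\]
This proves \eqref{eq:convert}.

To bound $V_{k+1}$, we shrink $w$ in the coordinates where the metric has grown. Put $w'=w\min\{1,M/M_k\}$. Then
\begin{equation}\label{eq:shrink}
\nm{w'}_{M_k}\le\nm w_M,\qquad \nm{w-w'}_1\le2G\,\Gamma_k .
\end{equation}
Take $y=x_k-w'$ in the definition of $V_{k+1}$. Since $y-x_{k+1}=\alpha u_k-w'$,
\[
V_{k+1}\le f(y)+\tfrac12\nm{w'}^2_{M_k}-\ip{\alpha M_ku_k+\gamma m_k}{w'}+\frac{\alpha^2}2\nm{u_k}^2_{M_k}+\gamma\alpha\ip{m_k}{u_k}.
\]
The choice of $\gamma$ gives the two identities
\[
\alpha M_ku_k+\gamma m_k=e_k+\frac\theta\beta m_k,\qquad \frac\theta\beta m_k=\gamma m_{k-1}+\theta g_k .
\]
Subtract $V_k=f(\hat x_k)+\frac12\nm w_M^2-\gamma\ip{m_{k-1}}w$, and use \eqref{eq:shrink} and \eqref{eq:simple}. This gives
\begin{align}\label{eq:Vstep}
V_{k+1}-V_k\le{}&-\theta\ip{g_k}w-\ip{e_k}{w'}+\Big[f(y)-f(\hat x_k)+\frac\theta\beta\ip{m_k}{w-w'}\Big]\nonumber\\
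&+\frac{\alpha^2}2\nm{u_k}^2_{M_k}+\gamma\alpha\cE_k .
\end{align}
The bracket is at most $2G\nm{w-w'}_1\le4G^2\Gamma_k$. By Young's inequality and \eqref{eq:shrink},
\[
-\ip{e_k}{w'}\le\frac\theta8\nm w_M^2+\frac2\theta\nm{e_k}^2_{1/M_k}.
\]
The first term of \eqref{eq:Vstep} does not involve $H_k$, so unbiasedness applies directly. By (A1), Lemma~\ref{lem:basic} and $M\ge2\rho$,
\[
\E\big[\ip{g_k}w\mid\cF_{k-1}\big]\ge\ip pw-\rho\nm w^2\ge\tfrac12\nm w_M^2-\gamma\ip{m_{k-1}}w\ge\tfrac14\nm w_M^2-\gamma^2\nm{m_{k-1}}^2_{1/M}.
\]
Insert these three bounds into \eqref{eq:Vstep}, take expectations, and sum over $k=1,\dots,K$. We have $V_1\le f(x_1)$ and
\[
V_{K+1}\ge\inf f-\frac{\gamma^2}2\nm{m_K}^2_{1/M_K}\ge\inf f-\frac{L^2}{4\rho}\ge\inf f-\Delta .
\]
This gives \eqref{eq:env}. \qed

\section{Proof of Theorem~\ref{thm:light}}\label{app:light}

Put $\Lambda=\ln(2KG/\delta)$. The parameter choices imply
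\[
\beta K\ge1/\theta,\qquad \eta\le\min\{\beta,1/2\},\qquad \Delta/K\le4\alpha\theta nG .
\]

We begin with the step lengths, using the logarithmic sum bound familiar from \cite{DBBU22}. In one coordinate, let $\Sigma_k=\delta^2+\sum_{s\le k}g_s^2$. For $k\le K$, all weights $(1-\eta)^{k-s}$ lie in $[1/2,1]$. Hence $k/2\le d_k\le k$ and $H_k^2\ge\Sigma_k/(2k)$. Jensen's inequality gives
\[
u_k^2\le\frac{2k}{b_k}\sum_{s\le k}(1-\beta)^{k-s}\frac{g_s^2}{\Sigma_s}.
\]
We have $\sum_{s\le K}g_s^2/\Sigma_s\le\ln(\Sigma_K/\delta^2)\le2\Lambda$. Together with \eqref{eq:bk}, this shows that for every $j\le K$,
\begin{equation}\label{eq:usum}
\sum_{k\le j}\nm{u_k}^2\le4n(j+1/\beta)\Lambda .
\end{equation}
In particular, $\avg\nm{u_k}^2\le8n\Lambda$. In Lemma~\ref{lem:energy} we have $R\le1+\beta(K+1)\le3\beta K$ and $X\lesssim\Lambda$. Therefore
\begin{equation}\label{eq:lightE}
\avg\cE_k\lesssim\beta nG\Lambda .
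\end{equation}

We apply Lemma~\ref{lem:env} with $M_0=2\rho$ and
\[
M_k=\max\Big\{2\rho,\ \frac\theta\alpha\beta b_kH_k\Big\}\le\frac{2G\theta}\alpha .
\]
Let $U_k$ be the sum of $u_{k,i}^2$ over the coordinates in which $\frac\theta\alpha\beta b_kH_{k,i}<2\rho$. In these coordinates $|e_{k,i}|\le2\rho\alpha|u_{k,i}|$, and in the others $e_{k,i}=0$. Hence
\[
\nm{e_k}^2_{1/M_k}\le2\rho\alpha^2U_k,\qquad
\alpha^2\nm{u_k}^2_{M_k}\le\alpha\theta\cE_k+2\rho\alpha^2U_k,\qquad
\nm{m_k}^2_{1/M_k}\le\frac\alpha\theta\cE_k .
\]
Both $\gamma$ and $\theta$ are at most $\theta/\beta\le1$, and $\rho\alpha/\theta=G/(4\kappa)$. So \eqref{eq:env} becomes
\begin{equation}\label{eq:lightmain}
\theta\avg\nm{w_k}^2_{M_{k-1}}\lesssim\frac\Delta K+\frac{\alpha\theta}\beta\avg\cE_k+\frac{\alpha G}\kappa\avg U_k+G^2\avg\Gamma_k .
\end{equation}

We claim that $\avg U_k\le8\kappa\theta n\Lambda$. If $\kappa=1/\theta$, this follows from $U_k\le\nm{u_k}^2$. Otherwise $\kappa=G/\delta$, which means $2\rho\alpha/\theta=\delta/2$. For $k\ge1/\beta$, \eqref{eq:bk} gives $\beta b_k\ge1/2$, and so $U_k=0$. Then \eqref{eq:usum} gives $\avg U_k\le8n\Lambda/(\beta K)\le8\theta n\Lambda$.

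Next, $M_1\ge M_0$, and $M_k\ge(1-1/d_k)M_{k-1}$ for $k\ge2$. Each entry of $1/M_k$ therefore increases by at most $1/(2\rho d_k)\le1/(\rho k)$ at step $k$. Its total decrease is at most its initial value plus its total increase. It follows that
\[
G^2\sum_{k\le K}\Gamma_k\le\frac{L^2}\rho(1+\ln K)\lesssim\Delta\Lambda .
\]

Every term on the right of \eqref{eq:lightmain} is now at most $C\alpha\theta nG\Lambda$. Consequently,
\[
\avg\nm{M_{k-1}w_k}^2\le\frac{2G\theta}\alpha\avg\nm{w_k}^2_{M_{k-1}}\lesssim\theta L^2\Lambda .
\]
By \eqref{eq:simple} and \eqref{eq:lightE}, we also have $\gamma^2\avg\nm{m_{k-1}}^2\le\frac{2G\theta}\beta\avg\cE_k\lesssim\theta L^2\Lambda$. Since $\theta L^2=\epsilon^2$, inequality \eqref{eq:convert} completes the proof. \qed

\section{The hard instances}\label{app:inst}

Both lower bounds prescribe the subgradients first and then fit a function to them, as in convex interpolation \cite{THG17}.

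\medskip\noindent\textbf{Units}\quad
Let $N$ be the power of two with $n/8<N\le n/4$. Rescaling $x$ and $f$, together with $\alpha_k$, $\delta$, $\epsilon$ and $\Delta$, commutes with \eqref{eq:adam} and preserves \eqref{eq:params}. We may therefore assume $\rho=1$ and $G=1/\sqrt N$. Then $4\le L^2<8$ and $\Delta\ge4$. Put
\[
\bd=\delta/G,\qquad \bk=\min\{1/\bd,\epsilon^{-2}\}\ge\max\{1,\kappa/8\}.
\]
By the choice of $c$ and $C$ in the theorems, we may assume $\epsilon\le10^{-3}$ and $N\ge K+2\epsilon^{-3}$, where $K$ is the number of iterates considered. From now on, $\alpha_k$ stands for $\sqrt N$ times the stepsize. We fix a number $a\in[2\epsilon,3\epsilon]\cap\frac2N\mathbb Z$.

\medskip\noindent\textbf{Blocks}\quad
We start at $x_1=0$ and use at most four disjoint blocks of $N$ coordinates. The remaining coordinates receive zero subgradients and never move. The \emph{aggregate} of a block is the sum of its coordinates divided by $\sqrt N$, which is a linear form of norm one. For a sequence $(\zeta_k)$, write $\bar\zeta_k=b_k^{-1}\sum_{s\le k}(1-\beta)^{k-s}\zeta_s$.

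There are three kinds of blocks. In each of them $|g_{k,i}|$ is constant, so $\eta$ has no effect.
\begin{itemize}
\item A \emph{clock} has aggregate $\tau$ and receives the entries $-h/\sqrt N$. Given $0<\sigma\le\frac12\epsilon\sqrt{\bk}$, we take $h=\bd\sigma/(1-\sigma)$. Then
\begin{equation}\label{eq:clock}
\tau_{k+1}=\tau_k+\sigma\alpha_k,\qquad h\le2\sigma/\bk\le\epsilon .
\end{equation}
\item A \emph{noisy block} has aggregate $y$. Given $\zeta_k\in[-1,1]\cap\frac2N\mathbb Z$, it receives a vector drawn uniformly from those in $\{\pm1/\sqrt N\}^N$ whose aggregate is $\zeta_k$. By symmetry, the mean of this vector is the gradient of the linear function $\zeta_ky$. The coordinates are random, but the aggregate is not:
\[
y_{k+1}=y_k-\frac{\alpha_k}{1+\bd}\,\bar\zeta_k .
\]
\item A \emph{sign block} has coordinates $q$ and receives deterministic vectors $\xi_k$ with entries $\pm1/\sqrt N$. Then $q_{k+1}=q_k-\frac{\alpha_k}{1+\bd}\bar\xi_k$.
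\end{itemize}
If there are several blocks of one kind, we stack their variables. The states $\omega_k=(\tau_k,y_k,q_k)$ are deterministic, and they are distinct because $\tau_k$ is strictly increasing.

\medskip\noindent\textbf{Interpolation}\quad
Let $\psi$ be the Huber function with $\psi(t)=t^2/2$ for $|t|\le1/2$ and $\psi(t)=|t|/2-1/8$ otherwise. It satisfies $\psi(t)\ge\min\{t^2/2,|t|/4\}$. Given numbers $F_1=0,F_2,\dots,F_K$, define
\[
\varphi_k(\tau,y,q)=F_k-h(\tau-\tau_k)-\psi(\tau-\tau_k)+\ip{\zeta_k}{y-y_k}+\ip{\xi_k}{q-q_k}.
\]

\begin{lemma}\label{lem:interp}
Suppose that $F_j>-D$ and $\varphi_k(\omega_j)\le F_j$ for all $j,k\le K$. Then $f=\max\{-D,\varphi_1,\dots,\varphi_K\}$ is $1$-weakly convex and $f(x_1)-\inf f\le D$. There is an oracle satisfying (A1) and (A2) under which $x_k$ has state $\omega_k$ for all $k\le K$.

If $x_k$ is $\epsilon$-stationary, then at some point within distance $\epsilon/2$ of $x_k$, a convex combination of the gradients of the active pieces has norm at most $\epsilon$.
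\end{lemma}
\begin{proof}
Each piece is $1$-weakly convex, and hence so is their maximum. The subdifferential of $f$ is the convex hull of the gradients of the active pieces. These gradients have entries at most $1/\sqrt N$ in absolute value, because $h+|\psi'|\le1$.

At a point with state $\omega_k$, the piece $\varphi_k$ is active. There the oracle returns the prescribed vector, whose mean is $\nabla\varphi_k$. Elsewhere it returns the gradient of the first active piece. Induction on $k$ gives the states. The last claim is Lemma~\ref{lem:basic} with $\lambda=1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lblight}}\label{app:lblight}

We use the units of Appendix~\ref{app:inst}. Taking $C\ge6400$ gives $\beta\ge800\epsilon^2$. It suffices to treat
\[
K\le\frac{\bk\Delta}{4\cdot10^5\,\epsilon^4}.
\]

Use a clock with $\sigma=\frac12\epsilon\sqrt{\bk}$ and one noisy block with $\zeta_k=-a$. The linear function $-h\tau-ay$ decreases by $\mu\alpha_k$ at step $k$, where
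\[
\mu=h\sigma+\frac{a^2}{1+\bd}\le10\epsilon^2 .
\]

We also use two sign blocks, in a variation on the orthogonal subgradients of \cite{NY83}. Let $\ell=\lfloor1/\beta\rfloor$. Let $s_{1-\ell},\dots,s_K$ be distinct rows of a Hadamard matrix of order $N$, scaled to unit norm. Put
\[
\xi_k=(s_k,-s_{k-\ell})\ \text{ if $\lceil k/\ell\rceil$ is odd},\qquad
\xi_k=(-s_{k-\ell},s_k)\ \text{ otherwise}.
\]
Then $\ip{\xi_k}{\xi_j}$ equals $2$ if $j=k$, equals $-1$ if $|j-k|=\ell$, and vanishes otherwise. Let $\pi_t=(1-\beta)^t$ for $t\ge0$ and $\pi_t=0$ for $t<0$. It follows that
\begin{equation}\label{eq:corr}
b_i\ip{\xi_k}{\bar\xi_i}=2\pi_{i-k}-\pi_{i-k-\ell}-\pi_{i-k+\ell}\,\mathbf 1\{k>\ell\}.
\end{equation}

\medskip\noindent\textbf{Function values}\quad
Put $A_0=80/\bk$ and $\alpha_*=10^4\epsilon^2/\bk$. Let $k_0$ be the last index $k\le K$ with $\alpha_k\ge\alpha_*$, or $0$ if there is none. The steps at which we cancel the descent are
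\[
J=\{i:\alpha_i\ge A_0\}\ \cup\ \Big\{i:\ \ell\le i\le k_0,\ \sum_{t=i}^{k_0}\alpha_t\ge A_0\Big\}.
\]
Set $F_{i+1}=F_i$ for $i\in J$, and $F_{i+1}=F_i-\mu\alpha_i$ otherwise.

The steps outside $J$ have total size at most $(\ell-1)A_0$ for $i<\ell$. They have total size at most $A_0$ for $\ell\le i\le k_0$, and at most $K\alpha_*$ for $i>k_0$. Hence
\[
F_k\ge-10\epsilon^2(\ell A_0+K\alpha_*)\ge-1-\Delta/4\ge-\Delta/2 .
\]

\medskip\noindent\textbf{Interpolation for $j>k$}\quad
From the definitions,
\[
\varphi_k(\omega_j)-F_j\le\ip{\xi_k}{q_j-q_k}=-\frac1{1+\bd}\sum_{i=k}^{j-1}\frac{\alpha_i}{b_i}\cdot b_i\ip{\xi_k}{\bar\xi_i}.
\]
The partial sums of \eqref{eq:corr} over $i=k,k+1,\dots$ are nonnegative. Indeed, each of the two shifted sequences has partial sums no larger than those of $\pi_{i-k}$. The weights $\alpha_i/b_i$ are positive and nonincreasing, so summation by parts shows that the right side is nonpositive.

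\medskip\noindent\textbf{Interpolation for $j<k$}\quad
Let $A=\sum_{i=j}^{k-1}\alpha_i$. By \eqref{eq:corr},
\begin{equation}\label{eq:back}
\varphi_k(\omega_j)-F_j=\mu\sum_{i\in J,\ j\le i<k}\alpha_i-\psi(\sigma A)-\frac{\mathbf 1\{k>\ell\}}{1+\bd}\sum_{i=j}^{k-1}\frac{\alpha_i}{b_i}\pi_{i-k+\ell}.
\end{equation}
The first term is at most $\mu A$, and the other two are nonpositive. If $J$ contains no index in $[j,k-1]$, there is nothing to prove. If $A\ge A_0$, then
\begin{equation}\label{eq:long}
\psi(\sigma A)\ge A\min\{\sigma^2A_0/2,\ \sigma/4\}\ge10\epsilon^2A\ge\mu A,
\end{equation}
and \eqref{eq:back} is nonpositive.

It remains to consider $A<A_0$ with some $i\in J\cap[j,k-1]$. Then $\alpha_i<A_0$, so $i$ belongs to the second set in the definition of $J$. This gives $k>\ell$. It also gives $\sum_{t=i}^{k_0}\alpha_t\ge A_0>A$, which forces $k-1<k_0$ and hence $\alpha_{k-1}\ge\alpha_*$.

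For $0\le t<\ell$ we have $\pi_t\ge(1-1/\ell)^{\ell-1}\ge1/e$. Also $1/b_t\ge\beta$ for every $t\ge1$, and $\beta\ell\ge1/2$. The last term of \eqref{eq:back} therefore has absolute value at least
\[
\frac\beta6\min\{A,\ell\alpha_{k-1}\}\ge\min\Big\{\frac{\beta A}6,\frac{\alpha_*}{12}\Big\}\ge10\epsilon^2\min\{A,A_0\}\ge\mu A .
\]
So \eqref{eq:back} is nonpositive in all cases.

\medskip\noindent\textbf{Non-stationarity}\quad
Apply Lemma~\ref{lem:interp} with $D=\Delta$. Within distance $\epsilon/2$ of $x_k$ we have $f\ge-\Delta/2-L\epsilon/2>-\Delta$, so the constant piece is inactive. Every other piece has derivative $-a$ with respect to $y$. Every convex combination of their gradients thus has norm at least $2\epsilon$, and $x_k$ is not $\epsilon$-stationary. \qed

\section{Proof of Theorem~\ref{thm:lball}}\label{app:lball}

We keep the units of Appendix~\ref{app:inst}. If $\beta\ge800\epsilon^2$, Appendix~\ref{app:lblight} applies. So let $\beta<800\epsilon^2$. Put $B=2\cdot10^6$. It suffices to treat
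\[
K\le\frac{\sqrt{\bk}\,\Delta}{144B\epsilon^4}.
\]

\medskip\noindent\textbf{Large stepsizes}\quad
Suppose $\alpha\ge80/\bk$. Use the clock and the noisy block of Appendix~\ref{app:lblight}, no sign blocks, and $F_k=0$ for all $k$. For $j>k$, the interpolation inequality is immediate. For $j<k$, it follows from \eqref{eq:long}. As before, no iterate is $\epsilon$-stationary.

\medskip\noindent\textbf{Small stepsizes}\quad
Take a single noisy block with aggregate $y^0$, and let
\[
f^0=\max\{-ay^0,\,-\Delta/2\}.
\]
The oracle uses $\zeta=-a$ where $ay^0<\Delta/2$, and it returns zero elsewhere. Until the kink is reached, $ay^0_k\le9\alpha\epsilon^2k$. For all
\begin{equation}\label{eq:hinge}
k\le\frac\Delta{36\alpha\epsilon^2},
\end{equation}
we thus have $ay_k^0\le\Delta/4$. The function is then linear with slope $a\ge2\epsilon$ within distance $\epsilon/2$ of $x_k$, so $x_k$ is not $\epsilon$-stationary. This proves the theorem when $\alpha\le4B\epsilon^2/\sqrt{\bk}$.

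\medskip\noindent\textbf{Intermediate stepsizes}\quad
Now let $4B\epsilon^2/\sqrt{\bk}<\alpha<80/\bk$. The objective is $f^0+f^1$, where $f^1$ depends on three other blocks. Both Adam and the Moreau envelope split over the two summands. By \eqref{eq:hinge}, $f^0$ already makes $x_k$ non-stationary for $k\le\epsilon^{-2}/720$. We construct $f^1$ to cover the later iterates.

Let the clock advance by $s=\sigma\alpha$ per step, where
\[
s^2=B\alpha\epsilon^4\sqrt{\bk}.
\]
The bounds on $\alpha$ give $\sigma\le\frac12\epsilon\sqrt{\bk}$ and $2B\epsilon^3\le s\le50\epsilon$. Put
\[
Q=\lceil50\epsilon/s\rceil\le100\epsilon/s\le\epsilon^{-2}/40000,\qquad k_1=\lceil\epsilon^{-2}/2000\rceil .
\]
Then $k_1+Q\le\epsilon^{-2}/720$. Choose $\nu\in\frac2N\mathbb Z$ with $\nu Q\in[4\epsilon,5\epsilon]$, so that $\nu\le s/10$.

Let $T$ be the triangle wave with $T(j)=j$ for $|j|\le Q$ and $T(j+2Q)=-T(j)$. Put $T_+(j)=T(j)\mathbf 1\{j\ge0\}$. We use two noisy blocks with
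\[
\zeta_k=\nu\big(T_+(k-k_1),\ T_+(k-k_1-Q)\big)\in\R^2 .
\]
Since $|T(j)|+|T(j-Q)|=Q$, this sequence satisfies
\begin{equation}\label{eq:zeta}
\nm{\zeta_k}\le5\epsilon,\qquad \nm{\zeta_{k+1}-\zeta_k}\le\frac{\sqrt2\,s}{10},\qquad \nm{\zeta_k}\ge2\sqrt2\,\epsilon\ \text{ for }k\ge k_1+Q .
\end{equation}

The sum of $T_+$ over any interval has absolute value at most $Q^2$. Summation by parts therefore gives $\nm{\bar\zeta_k}\le\sqrt2\,\nu Q^2/b_k$. We have $\bar\zeta_k=0$ for $k\le k_1$. For $k\ge k_1$, \eqref{eq:bk} gives $1/b_k\le\beta+1/k\le2800\epsilon^2$. Hence, for every $k$,
\begin{equation}\label{eq:zbar}
\nm{\bar\zeta_k}\le2\cdot10^4\,\epsilon^3Q\le\frac{B\epsilon^4}s=\frac s{\alpha\sqrt{\bk}}.
\end{equation}
In particular, $\nm{y_{k+1}-y_k}\le s$.

\medskip\noindent\textbf{Function values}\quad
Set $F_{k+1}=F_k-hs+\ip{\zeta_{k+1}}{y_{k+1}-y_k}$. By \eqref{eq:clock}, $hs\le2s^2/(\alpha\bk)$. The recursion $\zeta_{k+1}=\bar\zeta_k+b_{k+1}(\bar\zeta_{k+1}-\bar\zeta_k)$ gives
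\[
\ip{\zeta_{k+1}}{\bar\zeta_k}\le\nm{\bar\zeta_k}^2+\frac{b_{k+1}}2\big(\nm{\bar\zeta_{k+1}}^2-\nm{\bar\zeta_k}^2\big).
\]
The sequence $b_k$ is nondecreasing and $b_k\le k$. Summing and using \eqref{eq:zbar}, we find
\[
\sum_{i<k}\ip{\zeta_{i+1}}{\bar\zeta_i}\le\frac{2Ks^2}{\alpha^2\bk}\qquad\text{for all }k\le K .
\]
It follows that
\[
F_k\ge-\frac{4Ks^2}{\alpha\bk}=-\frac{4BK\epsilon^4}{\sqrt{\bk}}\ge-\frac\Delta4 .
\]

\medskip\noindent\textbf{Interpolation}\quad
Let $t=|j-k|s$. The quantity $\varphi_k(\omega_j)-F_j+\psi(t)$ is a sum of $|j-k|$ terms of the form $\pm\ip{\zeta_k-\zeta_{i+1}}{y_{i+1}-y_i}$, with $|k-i-1|\le|j-k|$. By \eqref{eq:zeta} and \eqref{eq:zbar}, it is at most $\min\{\sqrt2\,t^2/10,\ 10\epsilon t\}\le\psi(t)/2$. Thus
\begin{equation}\label{eq:margin}
\varphi_k(\omega_j)\le F_j-\tfrac12\psi\big(|j-k|s\big).
\end{equation}
Let $f^1$ be the function given by Lemma~\ref{lem:interp} with $D=\Delta/2$. The sum $f^0+f^1$ has initial gap at most $\Delta$.

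\medskip\noindent\textbf{Non-stationarity}\quad
Fix $k$ with $k_1+Q\le k\le K$, and consider any point within distance $\epsilon/2$ of $x_k$. The linear part of each piece has slope at most $h+5\epsilon\le6\epsilon$. At this point, therefore,
\[
\varphi_k\ge F_k-3\epsilon^2-\epsilon^2/8>-\Delta/2,
\]
and the constant piece is inactive.

Suppose that $\varphi_j$ is active there, and put $t=|j-k|s$. By \eqref{eq:margin} with the roles of $j$ and $k$ exchanged, and by the convexity of $\psi$, at this point
\[
\varphi_j\le F_k-\tfrac12\psi(t)+3\epsilon^2+\tfrac\epsilon2\psi'(t).
\]
Comparing the two bounds gives $\psi(t)-\epsilon\psi'(t)\le14\epsilon^2$. This is impossible for $t\ge1/2$. For $t<1/2$ it forces $t\le7\epsilon$. By \eqref{eq:zeta}, we then have $\nm{\zeta_j-\zeta_k}\le7\sqrt2\,\epsilon/10<\epsilon$.

Every convex combination of the gradients of the active pieces thus has a $y$-component of norm at least $(2\sqrt2-1)\epsilon>\epsilon$. By Lemma~\ref{lem:interp}, $x_k$ is not $\epsilon$-stationary. \qed

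\end{document}
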